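\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\OPT}{\mathrm{OPT}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Price of Stability in Balanced Data Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Organizations that train models on related data can improve them by exchanging datasets. An exchange without money should be \emph{balanced}, so that each participant is credited with as much utility as it receives, and \emph{core-stable}, so that no group prefers to trade on its own. Bhaskara et al.~\cite{Bhaskara} prove that such exchanges exist. For submodular utilities and Shapley credits, they show that stability can cost a factor approaching two in social welfare, and they ask whether the core always contains a constant-factor approximation.

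We answer this question negatively and determine the loss. With $n$ participants, the price of core stability is $\Theta(n)$, even when all utilities but one are additive. Stability against coalitions of at most $k$ participants has price exactly $k$. If a coalition must improve every member by a factor greater than $1/\gamma$, the price is exactly $1/(1-\gamma+\gamma/k)$. For utilities of curvature at most $\kappa<1$, the price of the exact core is $1/(1-\kappa)$. The upper bounds hold for each participant separately and allow deviating coalitions to ignore balance. The lower bounds use only balanced deviations, and the linear bound holds for every symmetric sharing rule.
\end{abstract}

\section{Introduction}

\paragraph{Balanced data exchange.}
A dataset can be given to many recipients without being used up, so data holders have much to gain from trade. When they cannot pay one another, contributions must be repaid in data. Bhaskara et al.~\cite{Bhaskara} model this as follows. Each agent receives the datasets of a random set of donors, and a sharing rule, such as the Shapley value, divides the recipient's utility into credits for those donors. The exchange is \emph{balanced} if every agent's expected utility equals the expected credit it earns. It is \emph{core-stable} if no coalition has a balanced exchange of its own that all its members strictly prefer.

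\paragraph{Stability versus welfare.}
For monotone submodular utilities with Shapley sharing, Bhaskara et al.\ give a logarithmic approximation to the maximum welfare of a balanced exchange. They also prove that the core is nonempty. A platform would like both properties at once. The relevant quantity is the \emph{price of stability}: the ratio between the optimal welfare and the welfare of the best stable exchange.

Bhaskara et al.\ show that this ratio can be polynomial under proportional sharing. For Shapley sharing they obtain only a lower bound approaching two. They ask for either a stronger impossibility result or a constant-factor approximation inside the exact core. Later work establishes existence~\cite{ACGM} and efficient approximate computation~\cite{AC} under a more demanding stability notion, but does not bound the welfare of the resulting exchange.

\paragraph{Our contributions.}
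We resolve this question. Unless stated otherwise, utilities are monotone and submodular, and credits are Shapley shares.
\begin{enumerate}
\item \emph{A linear price for the core.} For $n\ge6$ agents, the worst-case price of core stability lies between $n/8$ and $n-1$ (Theorem~\ref{thm:tight}). A linear lower bound holds for every symmetric sharing rule (Proposition~\ref{prop:symmetric}).
\item \emph{The exact price of weaker stability.} Suppose that only coalitions of at most $k$ agents can deviate, and only if every member gains by a factor greater than $1/\gamma$. The worst-case price is then exactly $1/(1-\gamma+\gamma/k)$. In particular, pairwise stability costs exactly two. The upper bound starts from any balanced exchange and preserves the stated fraction of every credit, hence of every agent's utility (Theorem~\ref{thm:upper}).
\item \emph{A constant price under bounded overlap.} Suppose that a dataset always keeps a $1-\kappa$ fraction of its stand-alone value. Then the core contains an exchange with a $1-\kappa$ fraction of the optimal welfare, and this is tight (Proposition~\ref{prop:curvature}). Both this guarantee and the factor $n-1$ can be attained without knowing an optimal exchange (Proposition~\ref{prop:algorithm}).
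\end{enumerate}

\subsection{Technical Overview}

\paragraph{Why stability costs welfare.}
Giving an agent more data cannot hurt that agent, but it can hurt its existing donors. If $k-1$ new donors supply the same information as an old donor, the old donor's Shapley credit falls by a factor of $k$. We call this effect \emph{dilution}. Since the credits of a balanced exchange form a circulation, diluting one arc of a long trading cycle lowers the utility of the other agents on that cycle.

\paragraph{Overview of the upper bound.}
We use two ideas from earlier work. The first, due to Akrami et al.~\cite{ACGM}, certifies stability by an order of the agents in which the first member of any coalition cannot gain. The second, due to Akrami and Chaudhury~\cite{AC}, keeps a circulation of targets below the actual credits and lowers selected credits to their targets without lowering any others.

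In those papers, every agent receives the data of all later agents, which can dilute a credit by a factor of $n-1$. Against small coalitions, it suffices to give an agent the best $k-1$ donors available to it. We show that adding $k-1$ donors dilutes any Shapley share by a factor of at most $k$. We can therefore take the credits of an optimal exchange, divided by $k$, as targets.

The chosen donors now depend non-monotonically on which agents are available: when one becomes unavailable, its replacement dilutes the others. We therefore find the order by a fixed-point argument. Each agent has a level, and donors far below a recipient earn exactly their targets there. A set of agents that lies far below all the others then cannot have a positive total surplus. This forces balance at the fixed point.

\paragraph{Overview of the lower bound.}
A hub lies on a long trading cycle and can also trade with a group of suppliers. Each supplier duplicates the information that the hub obtains from the cycle and adds some of its own. There are too many suppliers to satisfy them all, so stability forces the hub to be satisfied. The hub must then take data from $k-1$ suppliers, which cuts the flow around the cycle by a factor of $k$.

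\subsection{Further Related Work}

The price of stability was popularized by Anshelevich et al.~\cite{Anshelevich} for Nash equilibria in network design. Blum et al.~\cite{Blum} study the analogous inefficiency when learners choose how many samples to contribute. Song et al.~\cite{Song} investigate existence and computation of the core when sharing data is costly. Hakim et al.~\cite{Hakim} analyze contracts that exchange equal quantities of data, and other recent work treats exchange between competitors~\cite{Yang,Tang}. In the model studied here, sharing is free and has no direct externalities, so the entire loss comes from the way credit is divided.

\paragraph{Organization.}
Section~\ref{sec:prelim} defines the model. Section~\ref{sec:upper} proves the upper bound, and Section~\ref{sec:lower} gives the matching instances.

\section{Preliminaries}
\label{sec:prelim}

Let $N$ be a set of $n\ge2$ agents, and write $N_j=N\setminus\{j\}$. Agent $j$ has a monotone submodular utility $u_j:2^{N_j}\to\mathbb R_{\ge0}$ with $u_j(\varnothing)=0$. Multiplying all utilities by one positive constant affects none of our statements, so they may be scaled into $[0,1]$. Write $u_j(i\mid P)=u_j(P\cup\{i\})-u_j(P)$. The utilities have \emph{curvature at most} $\kappa\in[0,1]$~\cite{CC} if
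\[
u_j(i\mid P)\ge(1-\kappa)\,u_j(\{i\})
\qquad\text{for all $j$, $i\in N_j$ and $P\subseteq N_j\setminus\{i\}$.}
\]
The value $\kappa=1$ imposes no restriction.

For $i\in S\subseteq N_j$, the \emph{Shapley share} of donor $i$ is $h_{ij}(S)=\E[u_j(i\mid P)]$, where $P$ is the set of predecessors of $i$ in a uniformly random order of $S$. For $i\notin S$, put $h_{ij}(S)=0$. We use the following standard facts; see~\cite{MS}.

\begin{proposition}
\label{prop:shapley}
Shapley shares are nonnegative and satisfy $\sum_i h_{ij}(S)=u_j(S)$. They are \emph{cross-monotone}: $h_{ij}(S)\ge h_{ij}(S')$ whenever $i\in S\subseteq S'$.
\end{proposition}
\begin{proof}
The marginals along any order are nonnegative and sum to $u_j(S)$. A random order of $S'$ induces a random order of $S$ in which $i$ has a subset of its predecessors. Submodularity gives the last claim.
\end{proof}

An \emph{exchange} $x$ specifies for each agent $j$ a lottery $x_j$ over subsets of $N_j$. Credits, utilities and welfare are
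\[
c_{ij}(x)=\E_{S\sim x_j}[h_{ij}(S)],\qquad
U_j(x)=\E_{S\sim x_j}[u_j(S)]=\sum_i c_{ij}(x),\qquad
W(x)=\sum_jU_j(x).
\]
We also write $c_{ij}(z)$ and $U_j(z)$ for a single lottery $z$ of agent $j$. The exchange is \emph{balanced} if $\sum_jc_{ij}(x)=U_i(x)$ for every $i$, that is, if $c(x)$ is a circulation. Let $\OPT$ be the maximum welfare of a balanced exchange.

\begin{definition}
Let $k\ge2$ be an integer and let $0<\gamma\le1$. A balanced exchange $x$ is \emph{$(k,\gamma)$-stable} if no nonempty coalition $T$ with $|T|\le k$ has a balanced exchange $y$ among its own members such that
\[
\gamma\,U_j(y)>U_j(x)\qquad\text{for all }j\in T.
\]
It is \emph{robustly $(k,\gamma)$-stable} if every such coalition $T$ has a member $j$ with $U_j(x)\ge\gamma\,u_j(T\setminus\{j\})$. Taking $k=n$ and $\gamma=1$ gives \emph{core stability} and \emph{robust core stability}.
\end{definition}

By monotonicity, robust stability implies stability. Core stability is the notion of~\cite{Bhaskara}, and robust core stability is the notion of~\cite{ACGM,AC}. On an instance with $\OPT>0$, the \emph{price} of a stability notion is $\OPT$ divided by the largest welfare of an exchange satisfying it. The \emph{worst-case price} over a class of instances is the supremum of this ratio.

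\section{The Upper Bound}
\label{sec:upper}

\subsection{Adding and removing donors}

We first bound the credit that a donor loses when others join.

\begin{lemma}[Dilution]
\label{lem:dilution}
Suppose the utilities have curvature at most $\kappa$. If $S,B\subseteq N_j$, $i\in S$ and $|B\setminus S|\le b$, then
\[
h_{ij}(S\cup B)\ge\Bigl(1-\kappa+\frac{\kappa}{b+1}\Bigr)h_{ij}(S).
\]
\end{lemma}
\begin{proof}
As in Owen's integral formula~\cite{Owen}, order the donors by independent uniform arrival times in $[0,1]$. Condition on $i$ arriving at time $t$. Let $P_t$ and $Z_t$ be the sets of earlier donors in $S$ and in $B\setminus S$, respectively. These sets are independent. Put $\varphi(t)=\E[u_j(i\mid P_t)]$. Then $h_{ij}(S)=\int_0^1\varphi(t)\,dt$, and $\varphi$ is nonincreasing by submodularity.

With probability at least $(1-t)^b$, the set $Z_t$ is empty and the marginal of $i$ is $u_j(i\mid P_t)$. In every case,
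\[
u_j(i\mid P_t\cup Z_t)\ge(1-\kappa)u_j(\{i\})\ge(1-\kappa)u_j(i\mid P_t).
\]
Hence, with $w(t)=1-\kappa+\kappa(1-t)^b$,
\[
h_{ij}(S\cup B)\ge\int_0^1w(t)\varphi(t)\,dt
\ge\int_0^1w(t)\,dt\cdot\int_0^1\varphi(t)\,dt.
\]
The second step is Chebyshev's integral inequality for two nonincreasing functions. Finally, $\int_0^1w(t)\,dt=1-\kappa+\kappa/(b+1)$.
\end{proof}

The next lemma is a version for lotteries of the decrease operation of~\cite{ACGM,AC}.

\begin{lemma}[Decrease]
\label{lem:decrease}
Let $z$ be a lottery for agent $j$, let $A\subseteq N_j$, and let $0\le f_i\le c_{ij}(z)$ for $i\in A$. There is a lottery $z'$, obtained by drawing a set from $z$ and randomly deleting members of $A$, such that
\[
c_{ij}(z')=f_i\quad(i\in A),\qquad c_{ij}(z')\ge c_{ij}(z)\quad(i\notin A).
\]
Its support is at most $n$ times as large as that of $z$.
\end{lemma}
\begin{proof}
For $i\in A$, choose $\lambda_i\in[0,1]$ with $f_i=\lambda_ic_{ij}(z)$. Fix a set $S$ in the support of $z$ and run a clock from $0$ to $1$, starting with all of $S$ present. While the present set is $S_t$, donor $i$ accumulates credit at rate $h_{ij}(S_t)$. Delete $i\in S\cap A$ as soon as its accumulated credit equals $\lambda_ih_{ij}(S)$. At most $n$ different sets occur.

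By cross-monotonicity, a present donor accumulates at rate at least $h_{ij}(S)$. Thus every $i\in S\cap A$ has accumulated exactly $\lambda_ih_{ij}(S)$ at time $1$, and every $i\in S\setminus A$ has accumulated at least $h_{ij}(S)$. Let $z'$ be the distribution of $S_t$, where $S\sim z$ and $t$ is independent and uniform in $[0,1]$.
\end{proof}

\subsection{Balancing above a circulation}

In the following lemma, $R$ is the set of donors that may earn more than their targets at a given recipient. No relation is assumed between the lotteries for different sets $R$.

\begin{lemma}[Balancing]
\label{lem:balance}
Let $f$ be a circulation on $N$. Suppose that for every $j$ and every $R\subseteq N_j$ we are given a lottery $z_j^R$ such that
\begin{equation}
c_{ij}(z_j^R)\ge f_{ij}\quad(i\in R),\qquad
c_{ij}(z_j^R)=f_{ij}\quad(i\in N_j\setminus R).
\label{eq:floor}
\end{equation}
Then there are levels $\pi\in\mathbb R^N$ and a balanced exchange $x$ in which each $x_j$ is a mixture of lotteries $z_j^R$ with $R\supseteq\{i\in N_j:\pi_i\ge\pi_j\}$.
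\end{lemma}
\begin{proof}
For $\pi\in[0,n]^N$ and $\omega$ uniform in $[0,1]$, let
\[
R_j(\pi,\omega)=\{i\in N_j:\pi_i\ge\pi_j-\omega\},\qquad
x_j(\pi)=\sum_{R\subseteq N_j}\Pr[R_j(\pi,\omega)=R]\;z_j^R.
\]
The event $R_j(\pi,\omega)=R$ confines $\omega$ to an interval whose length is continuous in $\pi$. Hence $x(\pi)$ is continuous. It is a mixture of the required form, so it remains to choose $\pi$ to make it balanced.

Let $e_{ij}(\pi)=c_{ij}(x(\pi))-f_{ij}$. By~\eqref{eq:floor},
\begin{equation}
e_{ij}(\pi)\ge0,\qquad\text{and}\qquad e_{ij}(\pi)=0\ \text{ if }\pi_i<\pi_j-1.
\label{eq:excess}
\end{equation}
Since $f$ is a circulation, the credit earned by $i$ minus its utility is
\[
\Delta_i(\pi)=\sum_je_{ij}(\pi)-\sum_je_{ji}(\pi).
\]
These surpluses sum to zero. Replace each coordinate $\pi_i$ by the point of $[0,n]$ nearest to $\pi_i-\Delta_i(\pi)$. By Brouwer's theorem, this map has a fixed point $\pi$. There, $\Delta_i>0$ implies $\pi_i=0$, and $\Delta_i<0$ implies $\pi_i=n$.

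Suppose that some surplus is nonzero. Then both signs occur, so the levels include $0$ and $n$. The sorted levels have $n-1$ consecutive gaps, one of which exceeds $1$. Let $X$ be the set of agents below this gap. It contains all agents of positive surplus and none of negative surplus, so $\sum_{i\in X}\Delta_i>0$. However, \eqref{eq:excess} gives
\[
\sum_{i\in X}\Delta_i=\sum_{i\in X,\,j\notin X}(e_{ij}-e_{ji})
=-\sum_{i\in X,\,j\notin X}e_{ji}\le0.
\]
This contradiction shows that $x(\pi)$ is balanced.
\end{proof}

\subsection{The welfare guarantee}

\begin{theorem}
\label{thm:upper}
Suppose the utilities have curvature at most $\kappa$. Let $k\ge2$ and $0<\gamma\le1$, and put
\[
\rho=1-\gamma\kappa\Bigl(1-\frac1{\min\{k,n-1\}}\Bigr).
\]
For every balanced exchange $x^*$ there is a robustly $(k,\gamma)$-stable exchange $x$ with $c_{ij}(x)\ge\rho\,c_{ij}(x^*)$ for all $i,j$. In particular, $U_j(x)\ge\rho\,U_j(x^*)$ for every $j$, and the price of robust $(k,\gamma)$-stability is at most $1/\rho$.
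\end{theorem}
\begin{proof}
Take the circulation $f=\rho\,c(x^*)$. For each $j$ and $R\subseteq N_j$, let $B=B_j^R$ maximize $u_j$ over the subsets of $R$ of size at most $k-1$. Define a lottery $z$ by drawing $S\sim x_j^*$ and, independently with probability $\gamma$, replacing it by $S\cup B$.

If $i\in S$, then $|B\setminus S|\le\min\{k-1,n-2\}$. Lemma~\ref{lem:dilution} therefore gives, for every $i$,
\[
c_{ij}(z)\ge\Bigl[1-\gamma+\gamma\Bigl(1-\kappa+\frac{\kappa}{\min\{k,n-1\}}\Bigr)\Bigr]c_{ij}(x^*)=f_{ij}.
\]
Apply Lemma~\ref{lem:decrease} with $A=N_j\setminus R$ and targets $f_{ij}$. The resulting lottery $z_j^R$ satisfies~\eqref{eq:floor}. No member of $B$ is deleted, so its outcome contains $B$ with probability at least $\gamma$. Thus
\begin{equation}
U_j(z_j^R)\ge\gamma\,u_j(B_j^R).
\label{eq:satisfied}
\end{equation}

Lemma~\ref{lem:balance} now gives levels $\pi$ and a balanced exchange $x$, and $c(x)\ge f$ by~\eqref{eq:floor}. Let $T$ be a nonempty coalition of size at most $k$, and let $j$ be a member of lowest level. Every set $R$ occurring in the mixture $x_j$ contains $T\setminus\{j\}$. Hence $u_j(B_j^R)\ge u_j(T\setminus\{j\})$ for each of them. Averaging~\eqref{eq:satisfied} yields $U_j(x)\ge\gamma\,u_j(T\setminus\{j\})$.
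\end{proof}

For the exact core, the same welfare bound can be reached without a fixed point and without knowing $x^*$. We run the source-resolution procedure of Akrami and Chaudhury~\cite{AC}, starting from a maximum circulation in place of the zero circulation.

\begin{proposition}
\label{prop:algorithm}
Suppose the utilities have curvature at most $\kappa$. A robustly core-stable exchange of welfare at least $\bigl(1-\kappa+\frac{\kappa}{n-1}\bigr)\OPT$ can be found with polynomially many arithmetic operations and exact share evaluations.
\end{proposition}
\begin{proof}
Initially, every agent $j$ receives $N_j$ with certainty. Compute a circulation $f$ maximizing $\sum_{i,j}f_{ij}$ subject to $0\le f_{ij}\le h_{ij}(N_j)$, using~\cite{Tardos}. By Lemma~\ref{lem:dilution}, the credits of an optimal exchange multiplied by $1-\kappa+\kappa/(n-1)$ are feasible. Thus $\sum_{i,j}f_{ij}$ is at least the claimed welfare.

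Start with $R=N$ and maintain three properties:
\begin{enumerate}
\item $f$ is a circulation and $f\le c(x)$;
\item $c_{ij}(x)=f_{ij}$ unless both $i$ and $j$ belong to $R$;
\item for $j\in R$, every set in the support of $x_j$ contains $R\setminus\{j\}$.
\end{enumerate}
In each round, increase $f$ along cycles of arcs with $f_{ij}<c_{ij}(x)$ until no such cycle remains, saturating an arc each time. Some $v\in R$ then has all its incoming arcs saturated. Fix $x_v$ permanently and remove $v$ from $R$. For every remaining $j\in R$, apply Lemma~\ref{lem:decrease} to $x_j$ with $A=N\setminus R$ and targets $f_{ij}$. This restores all three properties. Since a credit vector has $n-1$ coordinates, Carath\'eodory's theorem, implemented by Gaussian elimination, then reduces each support to at most $n$ of its sets without changing any credit.

After $n$ rounds, each of polynomial length, $R$ is empty and $c(x)=f$. So $x$ is balanced, and the welfare bound holds because $f$ never decreased. If $v$ is the first member of a coalition $T$ to leave $R$, the third property gives $U_v(x)\ge u_v(T\setminus\{v\})$.
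\end{proof}

\section{The Lower Bound}
\label{sec:lower}

We now construct instances matching Theorem~\ref{thm:upper}. The analysis has two steps.
\begin{enumerate}
\item Stability forces the hub to have high utility (Lemma~\ref{lem:hub}).
\item High utility at the hub dilutes the credit that sustains the long cycle (Lemma~\ref{lem:cycle}).
\end{enumerate}

\subsection{The instance}

\paragraph{Agents.}
Fix integers $k\ge2$ and $L\ge1$ and a real number $M>0$. There is a \emph{hub} $0$, a set $D$ of $2k-3$ \emph{suppliers}, and $L$ \emph{relays} $p_1,\dots,p_L$. Write $p_0=0$ and $V=1+(k-1)M$.

\paragraph{Utilities.}
Each relay values only its predecessor, and each supplier values only the hub:
\[
u_{p_\ell}(S)=\one[p_{\ell-1}\in S]\quad(1\le\ell\le L),\qquad
u_d(S)=\frac{V}{k-1}\,\one[0\in S]\quad(d\in D).
\]
The utility of the hub is
\begin{equation}
u_0(S)=\one\bigl[S\cap(D\cup\{p_L\})\ne\varnothing\bigr]+M\min\{|S\cap D|,\,k-1\}.
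\label{eq:hub}
\end{equation}
Both terms are monotone and submodular, and $u_0\le V$. All other utilities are additive.

\paragraph{Welfare.}
Credit can flow only around the cycle $0\to p_1\to\dots\to p_L\to0$ and between the hub and the suppliers. In a balanced exchange, every relay therefore has utility $F=c_{p_L0}(x)$, and every supplier has utility $U_d=c_{d0}(x)$. Consequently,
\begin{equation}
U_0=F+\sum_{d\in D}U_d,\qquad W(x)=(L-1)F+2U_0.
\label{eq:welfare}
\end{equation}
Trading only around the cycle gives the hub and each relay utility one. Hence $\OPT\ge L+1$.

\subsection{Stability dilutes the cycle}

\begin{lemma}[Hub utility]
\label{lem:hub}
Every $(k,\gamma)$-stable exchange satisfies $U_0\ge\gamma V$.
\end{lemma}
\begin{proof}
Suppose that $U_0<\gamma V$. By~\eqref{eq:welfare}, at most $k-2$ suppliers have utility at least $\gamma V/(k-1)$. Choose a set $D'$ of $k-1$ suppliers whose utilities are smaller than this.

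In the coalition $\{0\}\cup D'$, let the hub receive $D'$ and let each supplier receive $\{0\}$. The hub obtains $V$. By symmetry, each supplier earns credit $V/(k-1)$, which equals its utility. The hub earns total credit $V$. This exchange is balanced and violates $(k,\gamma)$-stability.
\end{proof}

\begin{lemma}[Cycle flow]
\label{lem:cycle}
Every $(k,\gamma)$-stable exchange satisfies
\[
F\le1-\gamma+\frac\gamma k+\frac{1-\gamma}{kM}.
\]
\end{lemma}
\begin{proof}
Draw $S\sim x_0$ and let $q=\min\{|S\cap D|,k-1\}$. Since $U_0\le1+M\,\E[q]$, Lemma~\ref{lem:hub} gives
\[
\E[q]\ge\gamma(k-1)-\frac{1-\gamma}{M}.
\]
If $p_L\in S$, its marginal at the hub is one when it precedes all suppliers in $S$, and zero otherwise. Therefore
\[
h_{p_L0}(S)\le\frac1{1+q}\le1-\frac qk,
\]
where the second inequality follows from $(1+q)(k-q)=k+q(k-1-q)\ge k$. Taking expectations completes the proof.
\end{proof}

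\subsection{The price of stability}

\begin{theorem}
\label{thm:tight}
For monotone submodular utilities with Shapley sharing, the following hold for both stability and robust stability.
\begin{enumerate}
\item For $n\ge6$ agents, the worst-case price of core stability lies between $n/8$ and $n-1$.
\item For fixed $k\ge2$ and $0<\gamma\le1$, the worst-case price of $(k,\gamma)$-stability over all numbers of agents is exactly $1/(1-\gamma+\gamma/k)$.
\item For $n\ge6$ agents, the worst-case price of $(n,\gamma)$-stability is $\Theta(\min\{n,1/(1-\gamma)\})$, uniformly in $0<\gamma<1$.
\end{enumerate}
\end{theorem}
\begin{proof}
All upper bounds follow from Theorem~\ref{thm:upper} with $\kappa=1$. It suffices to prove the lower bounds for stability.

For~(2), let $\bar F$ be the bound in Lemma~\ref{lem:cycle}. By~\eqref{eq:welfare}, the price on our instance is at least
\[
\frac{L+1}{(L-1)\bar F+2V}.
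\]
Letting first $L$ and then $M$ tend to infinity gives $1/(1-\gamma+\gamma/k)$.

For~(1) and~(3), take $k=\lfloor(n+2)/4\rfloor$ and $L=2k$. The instance has $4k-2\le n$ agents. Pad it with agents who value nothing and whose data nobody values. Then $\OPT\ge2k+1>n/2$, and every $(n,\gamma)$-stable exchange is $(k,\gamma)$-stable.

If $\gamma=1$, choose $M=1/(2k^2)$. Every core-stable exchange has
\[
W(x)\le\frac{2k-1}{k}+2+\frac{k-1}{k^2}<4,
\]
which proves~(1). If $\gamma<1$, choose $M=1/k$. Then $V<2$ and $\bar F\le2(1-\gamma)+1/k$, so $W(x)\le4k(1-\gamma)+6$. The price is at least $1/\bigl(2(1-\gamma)+12/n\bigr)$, which proves~(3).
\end{proof}

These lower bounds also hold in the model of~\cite{ACGM,AC}, where donors supply fractions of their datasets. Replace each utility by its multilinear extension. A fractional exchange then has the same utilities and Shapley credits as the lottery that includes each donor independently with the corresponding probability. The exchange around the cycle uses only whole datasets, so it remains available.

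\subsection{Other sharing rules and bounded curvature}

A \emph{sharing rule} divides $u_j(S)$ into nonnegative shares for the members of $S$. Call it \emph{symmetric} if it gives zero to donors who never affect $u_j$, and equal shares to members of $S$ who are interchangeable in $u_j$. Examples are the Shapley rule and division in proportion to stand-alone values.

\begin{proposition}
\label{prop:symmetric}
Under every symmetric sharing rule, the worst-case price of core stability for $n\ge6$ agents is at least $n/20$. The worst-case price of $(k,1)$-stability over all numbers of agents is at least $k-1$.
\end{proposition}
\begin{proof}
In the second term of~\eqref{eq:hub}, replace $D$ by $D\cup\{p_L\}$. The last relay is now interchangeable with the suppliers in $u_0$. Equation~\eqref{eq:welfare} and Lemma~\ref{lem:hub} used only symmetry of the rule and remain valid. We still have $\OPT\ge L+1$: trade around the cycle, with the hub receiving $\{p_L\}$ with probability $1/(1+M)$ and nothing otherwise.

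In a $(k,1)$-stable exchange, the hub has its maximum utility $V$. It therefore always receives at least $k-1$ members of $D\cup\{p_L\}$, so $F\le V/(k-1)$. Letting $L\to\infty$ and $M\to0$ gives the bound $k-1$. For the core, take $k=\lfloor(n+2)/4\rfloor$, $L=2k$ and $M=1/k$, and pad as before. Then $W(x)\le2(2k-1)/(k-1)+4\le10$, while $\OPT>n/2$.
\end{proof}

\begin{proposition}
\label{prop:curvature}
For Shapley sharing and utilities of curvature at most $\kappa$, the worst-case price of $(k,1)$-stability over all numbers of agents is exactly $1/(1-\kappa+\kappa/k)$. For $\kappa<1$, the worst-case price of core stability is exactly $1/(1-\kappa)$.
\end{proposition}
\begin{proof}
Theorem~\ref{thm:upper} gives the upper bounds and settles $\kappa=0$. Suppose $\kappa>0$. Keep the relays, but use a set $D$ of only $k-1$ suppliers. Writing $Q=S\cap(D\cup\{p_L\})$, define
\[
u_0(S)=\kappa\,\one[Q\ne\varnothing]+(1-\kappa)|Q|+M|S\cap D|,\qquad
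u_d(S)=(M+1)\,\one[0\in S]\quad(d\in D).
\]
These utilities are submodular with curvature at most $\kappa$. A member of $Q$ earns $1-\kappa+\kappa/|Q|$ at the hub, plus $M$ if it is a supplier. Equation~\eqref{eq:welfare} and the bound $\OPT\ge L+1$ still hold.

Let $x$ be $(k,1)$-stable. Let $\mu$ be the probability that $S\sim x_0$ contains $p_L$ and misses some supplier. We claim that $\mu\le2/M$. Otherwise, define an exchange $y$ for the coalition $\{0\}\cup D$ as follows. Draw $S\sim x_0$ and give the hub $S\cap D$. If $S$ contains $p_L$ and misses some supplier, then with probability $1/2$ also give it a uniformly random missing supplier.

Removing $p_L$ costs the hub at most one, whereas replacing $p_L$ by a supplier gains it $M$. Thus
\[
U_0(y)-U_0(x)\ge\mu M/2-1>0.
\]
The size of $Q$ never increases, so no supplier's share falls. On the event of probability $\mu$, a present supplier gains when $p_L$ is not replaced, and a missing supplier gains when it is chosen. Hence $c_{d0}(y)>c_{d0}(x)=U_d(x)$ for every $d\in D$. Let $d$ receive the hub's data with probability $c_{d0}(y)/(M+1)\le1$. Then $y$ is balanced and improves all $k$ members, a contradiction.

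It follows that $F\le1-\kappa+\kappa/k+2/M$. Since $U_0\le k(M+1)$, letting first $L$ and then $M$ tend to infinity in~\eqref{eq:welfare} proves the first lower bound. Core-stable exchanges are $(k,1)$-stable, so letting $k\to\infty$ proves the second.
\end{proof}

\end{document}
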